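\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Point-vortex waves up to the minimum phase speed]{Capillary--gravity solitary waves carrying a deep point vortex at every speed up to the minimum phase speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Zou constructed solitary capillary--gravity waves on deep water carrying a point vortex of prescribed circulation $\Gamma$, for small wave speeds $W$. We show that such waves exist whenever $0<W\le c_{\min}=(4g\sigma)^{1/4}$ and the depth $\Gamma/(4\pi W)$ exceeds a fixed multiple of the capillary length. For every sufficiently large circulation this covers the whole subcritical range and its endpoint, with no exceptional speeds. The leading surface profile and the depth corrections found at small speed remain valid uniformly. For $W>c_{\min}/3$, ripples are trapped above the vortex and can resonate. We reduce the problem to a forced ordinary differential equation and solve it by degree theory, using the nonlinear phase shifts acquired at a turning point and at a Wilton resonance.
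\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Capillary--gravity water waves; point vortices; minimum phase speed; turning points; Wilton resonance

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 76B25; Secondary 76B45, 76B47, 34E20.

\tableofcontents

\section{Introduction}

We consider a two-dimensional ideal fluid of infinite depth with gravity $g>0$ and surface tension $\sigma>0$. A solitary wave moves with velocity $-We_1$ and carries a point vortex of circulation $\Gamma>0$. In the frame of the wave, the fluid fills $\Omega=\{p_2<\eta(p_1)\}$, the vortex sits at $(0,-h)$, and the stream function satisfies
\[
-\Delta\Psi=\Gamma\delta_{(0,-h)}\ \text{ in }\Omega,\qquad
\Psi=0,\quad \tfrac12|\nabla\Psi|^2+gp_2+\sigma\kappa=\tfrac12W^2\ \text{ on }\partial\Omega .
\]
Here $\kappa$ is the signed curvature, and $\eta\to0$, $\nabla\Psi\to We_2$ at infinity. The velocity at the vortex must vanish once its singular part is removed.

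Shatah, Walsh, and Zeng \cite{SWZ} constructed such waves with small circulation and small speed. Their far field was studied in \cite{CWW} and their stability in \cite{VWW}. In finite depth, Varholm \cite{V} obtained slow capillary--gravity waves, and Chen, Varholm, Walsh, and Wheeler \cite{CVWW} obtained large gravity waves. Slease, Walsh, and Zhong \cite{SWZh} reached capillary--gravity waves of order-one speed with a weak vortex near the bed.

The closest work is that of Du and Zou. For fixed $g,\sigma,\Gamma$, they proved in \cite[Theorem 1.1]{DZ1} that a wave exists for $0<W\le W_0(g,\sigma,\Gamma)$, and they expanded it as $W\to0^+$. The vortex depth and the surface are given to leading order by
\[
a_0:=\frac{\Gamma}{4\pi W},\qquad \eta(a_0X)\approx-\frac{4W^2}{g}Q(X),\qquad Q(X):=\frac{1-X^2}{(1+X^2)^2}.
\]
Whatever the circulation, their argument requires $W$ to be small compared with the minimum linear phase speed
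\[
c_{\min}:=(4g\sigma)^{1/4}.
\]
In \cite{DZ2} they continued the branch to a global curve in $0<W<c_{\min}$. The alternatives obtained there do not determine which speeds are attained. The far-field symbol $g+\sigma k^2-W^2|k|$ is nonnegative exactly when $W\le c_{\min}$, so it is natural to ask for a wave at every such speed.

Making the vortex deep does not by itself answer this question. The surface current above the vortex has speed about $3W$, regardless of depth. For $W>c_{\min}/3$ it supports two families of stationary ripples, which merge and reflect at the points where the current equals $c_{\min}$. The surface then acts as a long cavity, and a uniform inverse for the linearization cannot be expected. If moreover $W^4\ge g\sigma/18$, the two wavenumbers have ratio $1:2$ somewhere in the cavity and interact quadratically. Finally, at $W=c_{\min}$ the far-field symbol vanishes.

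\subsection{Main results}

We use the conformal formulation of \cite{DZ1}. The surface is the curve $Z(x)=x-HY(x)+iY(x)$, where $Y$ is even, and the vortex is the image of $-ia$ under the holomorphic extension of $Z$. Put $E_af:=(e^{-a|D|}f)(0)$ and
\[
J(Y):=(1+|D|Y)^2+(Y')^2,\qquad \kappa(Y):=-\frac{(1+|D|Y)Y''-Y'|D|Y'}{J(Y)^{3/2}} .
\]
By \cite[Lemmas 2.1--2.3]{DZ1}, an even $Y\in H^3(\R)$ with $\inf(1+|D|Y)>0$ and a number $a>0$ give a solitary wave, with $h=a-E_aY$, provided that
\begin{equation}\label{system}
\begin{gathered}
gY+\sigma\kappa(Y)+\frac1{2J(Y)}\Big(W-\frac{\Gamma a}{\pi(x^2+a^2)}\Big)^2=\frac{W^2}2,\\
W-\frac{\Gamma}{4\pi a}-\frac{\Gamma}{4\pi}\frac{E_aY''}{1+E_a|D|Y}=0 .
\end{gathered}
\end{equation}

\begin{theorem}[Point-vortex waves up to the minimum phase speed]\label{main}
There are absolute constants $\eps_0,C>0$ with the following property. Let $g,\sigma,\Gamma>0$ and suppose that
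\[
0<W\le c_{\min},\qquad \eps:=\frac{\sqrt{\sigma/g}}{a_0}\le\eps_0 .
\]
Then \eqref{system} has a solution with $Y$ even, $Y\in H^s(\R)$ for all $s$, and $1+|D|Y\ge\frac12$. The corresponding wave has the following properties.
\begin{enumerate}
\item[(i)] Its conformal and physical vortex depths obey
\[
\Big|a-a_0-\frac{3W^2}{2g}\Big|+\Big|h-a_0-\frac{5W^2}{2g}\Big|\le C\frac{W^2}{g}\eps^{2/3}.
\]
\item[(ii)] Its surface is an even graph with
\[
\sup_X\Big|\eta(a_0X)+\frac{4W^2}{g}Q(X)\Big|+\sqrt{\sigma/g}\,\sup|\eta'|\le C\frac{W^2}{g}\eps^{1/3}.
\]
\end{enumerate}
\end{theorem}

Thus the existence threshold of \cite{DZ1} may be taken to be
\[
W_0=\min\Big\{c_{\min},\ \frac{\eps_0\Gamma}{4\pi}\sqrt{g/\sigma}\Big\}.
\]
With $C_*:=4\sqrt2\,\pi/\eps_0$, this gives the following statement.

\begin{corollary}[The whole range of speeds]\label{cor}
If $\Gamma\ge C_*\sigma^{3/4}g^{-1/4}$, a symmetric solitary wave carrying a point vortex of circulation $\Gamma$ exists for every $W\in(0,c_{\min}]$.
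\end{corollary}

We do not decide whether the corollary holds for smaller circulations, and we do not compute $\eps_0$. We make no claim about $W>c_{\min}$, about uniqueness, or about whether these waves lie on the curve of \cite{DZ2}. The estimates (i)--(ii) are uniform in all parameters, but as $W\to0^+$ at fixed $\Gamma$ the expansions of \cite{DZ1} are finer.

Several mechanisms in the proof have classical counterparts. The linear reflection of ripples by a current is described in \cite{SP,TM}, and turning points of steady gravity--capillary flows appear in \cite{TC}. The focusing cubic term near $c_{\min}$ is that of the wave-packet solitary waves \cite{LH,IK}, for which a frequency splitting was used in \cite{G}. A logarithmic phase shift at a turning point is known from the second Painlev\'e equation \cite{SA}. For the $1:2$ interaction see \cite{Wi,McG}, and for the formal theory of slow passage through resonance see \cite{Ke}. We prove the versions needed here.

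\subsection{Notation and conventions}

\begin{itemize}
\item We write $D=-i\partial_x$, $|D|=-H\partial_x$, and $\br x=(1+x^2)^{1/2}$. The slow variable is $X=\eps x$. A subscript $X$ denotes differentiation in $X$.
\item Constants in $\lesssim$ and $\asymp$ do not depend on $W$, $\eps$, or the amplitude $A$ introduced below.
\item $\mathcal S$ denotes the functions of $X$, possibly depending on the parameters, for which $|\partial_X^jf|\le C_j\br X^{-2-j}$ for all $j$.
\item We put $[f]_j(x):=\|f\|_{H^j(x-1,x+1)}$. In Section \ref{s3}, $f=O(v)$ means $[f]_1\lesssim v$.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{s2} constructs an approximate solution. Section \ref{s3} reduces \eqref{system} to an ordinary differential equation with a forcing term that must be a fixed point of a compact map. Section \ref{s4} treats the turning point and states a degree criterion. Section \ref{s5} verifies the criterion in the presence of the Wilton resonance, and Section \ref{s6} completes the proof.

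\section{The rescaled system and the approximate solution}\label{s2}

\subsection{The reference profile}

Measure lengths in units of $\sqrt{\sigma/g}$ and speeds in units of $(g\sigma)^{1/4}$. Then $g=\sigma=1$, $W\le\sqrt2$, and $a_0=1/\eps$. With $a=(1+\lambda)/\eps$, the system \eqref{system} becomes $\mathcal B=\mathcal P=0$, where
\[
\mathcal B(Y,\lambda)=Y+\kappa(Y)+\frac{W^2r_\lambda^2}{2J(Y)}-\frac{W^2}2,\qquad
\mathcal P(Y,\lambda)=\frac{\lambda}{1+\lambda}-\frac{E_aY''}{\eps(1+E_a|D|Y)},
\]
and $r_\lambda=1-4(1+\lambda)/(X^2+(1+\lambda)^2)$. Define
\begin{gather*}
b:=\tfrac12W^2r_0^2\in[0,9],\qquad Y_0:=\tfrac12W^2-b=-4W^2Q,\qquad G:=|D_X|Y_0,\\
b_1:=6W^4r_0Q,\qquad \bar Y:=Y_0+\eps(2bG-b_1),\qquad \bar\lambda:=\tfrac32W^2\eps .
\end{gather*}
These profiles are rational, with poles only at $X=\pm i$. Since $|D|$ acts on $(X\pm i)^{-j}$ as $\pm D$, the functions $G$, $\bar Y$, and $|D_X|\bar Y$ lie in $W^2\mathcal S$. We have $\partial_\lambda r_\lambda|_{\lambda=0}=4Q$. From $\widehat Q=\pi|k|e^{-|k|}$ we get $E_1Q=\frac14$ and $E_1Q_{XX}=-\frac38$. Hence the terms of order $1$ and $\eps$ cancel, and for $|\nu|\le\eps$,
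\begin{equation}\label{res}
R_\nu:=\mathcal B(\bar Y,\bar\lambda+\nu)\in W^2(\eps^2+|\nu|)\mathcal S,\qquad |\mathcal P(\bar Y,\bar\lambda)|\lesssim W^2\eps^2 .
\end{equation}

For a correction $u$ write $\mathbf u=(v_1,v_2,v_3,v_4):=(|D|u,u',|D|u',u'')$. Taylor's formula gives
\begin{equation}\label{taylor}
\mathcal B(\bar Y+u,\bar\lambda+\nu)=R_\nu+\mathcal Lu+N_2(\mathbf u)+N_3(\mathbf u)+\mathcal N ,
\end{equation}
where $\mathcal L=p(b,D)+\eps\mathcal L_1$ and
\begin{align*}
p(b,k)&=1+k^2-2b|k|,\\
\mathcal L_1u&=(6bG-2b_1)v_1+2bb_Xv_2-b_Xv_3+2Gv_4,\\
N_2&=2v_1v_4+v_2v_3+b(3v_1^2-v_2^2),\\
N_3&=-3v_1^2v_4+\tfrac32v_2^2v_4-3v_1v_2v_3+4b(v_1v_2^2-v_1^3).
\end{align*}
In an operator such as $p(b,D)$, we substitute $b=b(X)$ after applying the multiplier. The remainder $\mathcal N$ is a sum of terms of the forms
\[
\mathbf u^4,\qquad \eps\br X^{-2}\mathbf u^2,\qquad \eps^2\br X^{-2}\mathbf u,\qquad \nu\br X^{-2}\mathbf u,
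\]
where $\mathbf u^j$ is a monomial of degree $j$. Their coefficients are uniformly smooth functions of $(X,\nu,\mathbf u)$ for small $\mathbf u$.

\subsection{The linearized operator and the weights}

Introduce the real even functions $\tilde b:=b+\eps(b_1-bG)$ and $V:=1+2\eps G-\tilde b^2$, and the operator
\[
\mathcal H:=(D-\tilde b)^2+V=D^2-2\tilde bD+1+2\eps G+i\eps\tilde b_X .
\]
On functions with positive frequencies, $|D|=D$. Comparing coefficients, we find on such functions
\begin{equation}\label{LH}
\mathcal L=(1-2\eps G-i\eps b_X)\mathcal H+\eps^2\textstyle\sum_{j\le2}c_jD^j,\qquad c_j\in\mathcal S .
\end{equation}

Note that $V\in1-b^2+\eps\mathcal S$ and that $b\le r_0^2\le1$ for $|X|\ge1$. If $W\le\frac13$, then $b\le\frac12$ and $V\asymp1$. If $W\ge\frac13$, then $V_X\asymp X$ on $[0,\frac43]$. Let $m:=-V(0)$ if $V(0)\ge0$, and otherwise let $\sqrt m$ be the zero of $V$ in $[0,\frac43]$. For small $\eps$ we have $-2\le m\le1.1$ and
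\begin{equation}\label{V}
\frac{V}{X^2-m}\asymp1\quad(|X|\le\tfrac43),\qquad V\gtrsim\br X^{-2}\quad(|X|\ge\tfrac43).
\end{equation}
The second bound follows from $1-r_0=4\br X^{-2}$. It holds also at $W=c_{\min}$, which is why the endpoint can be included.

Define
\[
\rho_*^3:=\eps(|m|+\eps)^{1/2},\qquad \rho^2:=\frac{|X^2-m|+\rho_*^2}{1+X^2}.
\]
Then $\eps^{1/2}\le\rho_*\lesssim\eps^{1/3}$, and
\begin{equation}\label{rho}
\rho_*\lesssim\rho\lesssim1,\qquad |V|+|b-1|\lesssim\rho^2,\qquad |(\rho^2)'|\lesssim\eps\min(|X|,1)\lesssim\rho^3 .
\end{equation}
For the last inequality, use $\rho\gtrsim\rho_*$ if $X^2\le4(|m|+\eps)$, and $\rho\gtrsim\min(|X|,1)$ otherwise. It follows that $1/\rho$ is uniformly Lipschitz and that $\rho(x_0)/\rho(x)\lesssim\br{x-x_0}^{1/2}$.

For an amplitude $A$ with $\eps\le A\le\rho_*^{3/2}$, set
\[
\delta:=A\br X^{-1},\qquad w:=\rho^{-1/2}\delta .
\]
We shall use the following consequences without comment:
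\[
\eps\br X^{-1}\le\delta\lesssim w\lesssim\eps^{1/3}\br X^{-1},\qquad w^2\lesssim\delta,\qquad \eps^{1/2}w^2\lesssim\rho w^2\lesssim\rho^{1/2}w^2=\delta w .
\]

\begin{lemma}\label{mult}
Let $n(k)$ be continuous and smooth on each closed half-line $\pm k\ge0$, with $|n^{(j)}|\le C_j\br k^{-j}$. Then
\[
[n(D)f]_j(x_0)\lesssim\int\br{x-x_0}^{-2}[f]_j(x)\,dx .
\]
Moreover, if $v$ is $w^2$, $\delta w$, or a constant, and $\eps\le\tau\lesssim1$, then
\begin{equation}\label{weight}
\int\br{x-x_0}^{-2}\min(1,\tau\br{x-x_0})\,v(x)\,dx\lesssim\tau^{1/2}v(x_0).
\end{equation}
\end{lemma}

\begin{proof}
The operator is bounded on $H^j$. Since $n''$ is a finite measure, its kernel is bounded by $C|x|^{-2}$ away from zero. This gives the first estimate.

For \eqref{weight}, constants are immediate. In the other two cases, $v(x)\lesssim\br{x-x_0}^{1/2}v(x_0)$ on $|x-x_0|\le\br{X_0}/2\eps$, and this region contributes at most $C\tau^{1/2}v(x_0)$. Since $\int v\lesssim A^2\eps^{-3/2}$, the complement contributes at most $C\eps^{1/2}A^2\br{X_0}^{-2}\lesssim\eps^{1/2}v(x_0)$.
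\end{proof}

\section{Reduction to an ordinary differential equation}\label{s3}

\subsection{The reduced equation}

Let $p_+(b,k):=1+k^2-2bk$. For $b\ge1$ its roots are $k_\pm=b\pm\sqrt{b^2-1}\in[\frac1{18},18]$. The Wilton resonance $k_+=2k_-$ occurs only at
\[
b_\star:=3/\sqrt8=1.0606\ldots
\]
Take a real $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
\chi(b,k):=\chi_0(p_+(b,k)),\qquad \mathfrak m(b,k):=\frac{1-\chi_0(p(b,k))}{p(b,k)} .
\]
We choose the support of $\chi_0$ so small that the following hold for $b\in[0,9]$.
\begin{itemize}
\item The support of $\chi(b,\cdot)$ lies in $[\frac1{20},20]$. It lies in $[0.8,1.2]$ if $b\le1.01$, and it is empty if $b\le\frac12$.
\item For $b\ge1.01$, $\chi(b,\cdot)$ vanishes at all sums of two of the numbers $\pm k_\pm$, except possibly at $2k_-$ and $k_+-k_-$ when $1.055<b<1.065$.
\end{itemize}
Then $p\,\mathfrak m+\chi(b,k)+\chi(b,-k)=1$. Fix also a real $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac1{20},20]$.

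Where $b>1$, split a complex function $\psi$ by the pointwise relations $\psi=\psi_++\psi_-$ and $D\psi=k_+\psi_++k_-\psi_-$. Define
\[
\mathcal Q(\psi):=-\zeta_+\psi_-^2-2\zeta_-\psi_+\overline{\psi_-},\quad
\zeta_+:=k_-^2(4b-3k_-)\chi(b,2k_-),\quad \zeta_-:=b\,\chi(b,k_+-k_-),
\]
with $\mathcal Q=0$ where $b\le1.01$. At $b=b_\star$ we have $\zeta_+=\zeta_-=b_\star$. The reduced equation is
\begin{equation}\label{ode}
\mathcal H\psi=\mathcal Q(\psi)+\tfrac{11}2|\psi|^2\psi+e,
\end{equation}
where $e$ belongs to
\[
\mathcal K:=\{e\text{ measurable}:\ |e|\le M\delta w^2,\ e(-x)=\overline{e(x)}\}.
\]
The set $\mathcal K$ is convex and compact in $H^{-1}(\R)$, where its topology is that of weak $L^2$ convergence. Write $\psi=\varphi\exp(i\int_0^x\tilde b)$. We call a solution of \eqref{ode} \emph{admissible} if
\[
\psi(-x)=\overline{\psi(x)},\qquad |\varphi|+\rho^{-1}|\varphi'|\le w .
\]

\begin{proposition}\label{red}
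There is an absolute constant $M$ such that the following holds for all small $\eps$, uniformly in $W$ and $A$. To each $e\in\mathcal K$ and each admissible solution $\psi$ of \eqref{ode} correspond an even real function $u$, a number $\nu$, and an element $T\in\mathcal K$ with
\[
\mathcal B(\bar Y+u,\bar\lambda+\nu)=2\Re\chi_1(D)(e-T),\qquad \mathcal P(\bar Y+u,\bar\lambda+\nu)=0,
\]
and
\begin{equation}\label{bounds}
[u]_3\lesssim w,\qquad \eps^{-1}|\nu|+|E_au|\lesssim\eps^{2/3}.
\end{equation}
The map $\psi\mapsto T$ is continuous from $C^1_{\rm loc}$ to $\mathcal K$.
\end{proposition}

It will therefore suffice to find $A$, $e$, and $\psi$ such that $T=e$.

\subsection{Proof of Proposition \ref{red}}

We take $\eps$ so small that $Mw\le1$. No constant below then depends on $M$. Given $x_0$, write $b_0,\rho_0,w_0,\delta_0,\psi_0$ for values at $x_0$. Let $O_*(v)$ denote a function bounded by $Cv(x_0)\br{x-x_0}^C$. Every product $v$ of our weights is $O_*(v)$. A multiplier in $C_c^\infty$ maps $O_*(v)$ to a function that is $O_*(v)$ with all its derivatives.

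\smallskip
\emph{Step 1: frequency localization.} Since $b-b_0=O_*(\delta)$, equation \eqref{ode} gives
\begin{equation}\label{frozen}
p_+(b_0,D)\psi=\mathcal Q(\psi)+O_*(\delta w)=O_*(w^2).
\end{equation}
Dividing by $p_+$ on the support of $\chi_1'$, we see that $\chi_1'(D)\psi$ and its derivatives are $O(w^2)$. If $c$ is a coefficient of $\mathcal H$, Taylor's formula in the kernel gives
\[
[c,\chi_1(D)]D^j\psi=ic'\chi_1'(D)D^j\psi+O(\delta^2w)=O(\delta w^2),\qquad j=0,1 .
\]
Together with \eqref{LH} and $|\mathcal H\psi|\lesssim w^2$, this proves
\begin{equation}\label{comm}
\mathcal L\chi_1(D)\psi-\chi_1(D)\mathcal H\psi=O(\delta w^2).
\end{equation}

Suppose that $b_0\le1.01$. Then $|b-b_0|\ge0.04$ on the support of $\mathcal Q$, so $\mathcal Q=O_*(\delta w)$. Let $\chi_2$ be smooth, supported in $[0.8,1.2]$, and equal to $1$ on $[0.84,1.16]$. The interior of the latter interval contains all real roots of $p_+(b_0,\cdot)$, so \eqref{frozen} yields
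\begin{equation}\label{narrow}
(\chi_1-\chi_2)(D)\psi=O_*(\delta w),
\end{equation}
again with all derivatives.

\smallskip
\emph{Step 2: a parametrix.} For real even $f$, put $\|f\|:=\sup[f]_1/w^2$ and
\[
\mathsf Mf:=\mathfrak m(b,D)f,\quad \mathsf Cf:=\chi(b,D)f,\quad
\mathcal Ef:=p(b,D)\mathsf Mf+2\Re\chi_1(D)\mathsf Cf-f .
\]
Lemma \ref{mult} applies to $\br k^2\mathfrak m$, to $\chi$, and to all their $b$-derivatives. Let $d(x)$ be the $C^3$ norm of $b-b_0$ on $(x-1,x+1)$. Using Sobolev embedding in the parameter $b$, we obtain $[\mathsf Mf]_3\lesssim w^2\|f\|$ and
\begin{equation}\label{freeze}
[\mathsf Mf-\mathfrak m(b_0,D)f]_3+[\mathsf Cf-\chi(b_0,D)f]_1\lesssim d\,w^2\|f\| .
\end{equation}
The expression $\mathcal Ef$ vanishes when $b$ is replaced by $b_0$. Write $p(b_0,D)$ as a multiplier of order zero times $1-\partial_x^2$. Then $\mathcal Ef$ is a finite sum of multipliers as in Lemma \ref{mult}, each applied to a function that is $O(dw^2\|f\|)$. We have both $d\lesssim\min(1,\eps\br{x-x_0})$ and $d=O_*(\delta)$. Also, the product of $\chi(b_0,\cdot)$ with any of these multipliers lies in $C_c^\infty$. Evaluating at $x_0$, we conclude that
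\begin{equation}\label{E}
\|\mathcal Ef\|\lesssim\eps^{1/2}\|f\|,\qquad |\mathsf C\mathcal Ef|\lesssim\delta w^2\|f\| .
\end{equation}

\smallskip
\emph{Step 3: the depth and the elliptic part.} We seek
\[
u=u_1+u_2,\qquad u_1:=2\Re\chi_1(D)\psi,\qquad u_2:=\mathsf Mf,
\]
with $f$ in a ball of fixed radius. We have $|E_a|D|^jv|\lesssim a^{-j}\|v\|_\infty$ for bounded $v$, and $|D|^{-1}u_1$ is bounded. Hence
\begin{equation}\label{Ea}
|E_a|D|^ju|\lesssim\eps^j(\eps+\|u_2\|_\infty),\qquad 0\le j\le3 .
\end{equation}
Thus $\partial_\nu\mathcal P=1+o(1)$ for $|\nu|\le\eps$. By \eqref{res}, the equation $\mathcal P=0$ determines $\nu=\nu(f)$, with
\begin{equation}\label{nu}
|\nu|\lesssim\eps^2+\eps\|u_2\|_\infty ,
\end{equation}
and $\nu$ is $C\eps$-Lipschitz in $u_2\in L^\infty$. Since $w^2\lesssim\eps^{-1/2}A^2$, we have $|\nu|\lesssim A^2$, and the Lipschitz constant in $f$ is at most $C\eps^{1/2}A^2$.

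By \eqref{taylor}, the identity $\mathcal B=2\Re\chi_1(D)(\mathcal H\psi-\mathsf Cf)$ is equivalent to
\begin{equation}\label{f}
f=-R_\nu-\mathcal Ef-N_2(\mathbf u)-N_3(\mathbf u)-\mathcal R .
\end{equation}
Here $\mathcal R$ is the sum of $\mathcal N$, $\eps\mathcal L_1u_2$, and twice the real part of \eqref{comm}, so $\mathcal R=O(\delta w^2)$. Also $R_\nu=O(\delta^2)$. Since $H^1$ on an interval is an algebra, the right side of \eqref{f} has bounded norm at $f=0$ and Lipschitz constant $o(1)$ on any fixed ball. The contraction principle gives a unique solution in a ball of absolute radius. The bounds \eqref{bounds} follow from \eqref{Ea} and \eqref{nu}. We define
\[
T:=\mathsf Cf-\mathcal Q(\psi)-\tfrac{11}2|\psi|^2\psi ,
\]
which satisfies $T(-x)=\overline{T(x)}$.

\smallskip
\emph{Step 4: the bound on $T$.} The kernel of $\chi(b_0,D)$ has mean zero and $|R_\nu'|\lesssim\delta^3$, so $|\mathsf CR_\nu|\lesssim\delta^3$. By \eqref{E} and \eqref{f},
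\[
|\mathsf Cf+\mathsf CN_2(\mathbf u_1)+\mathsf CN^{(3)}|\lesssim\delta w^2,\qquad N^{(3)}:=\nabla N_2(\mathbf u_1)\cdot\mathbf u_2+N_3(\mathbf u_1).
\]
For $k,l>0$, the self-interaction of $e^{ikx}$ in $N_2$ has coefficient $k^2(4b-3k)$. The interaction of $e^{ikx}$ with $e^{-ilx}$ has coefficient $kl(4b-k-l)$, which equals $2b$ when $(k,l)=(k_+,k_-)$.

We first treat the quadratic term, in which $b$ may be replaced by $b_0$. If $b_0\le1.01$, then by \eqref{narrow} we may replace $\chi_1$ by $\chi_2$, at a cost $O_*(\delta w^2)$. The resulting products have frequencies $|k|\le0.4$ or $|k|\ge1.6$, and $\chi(b_0,D)$ annihilates them. If $b_0\ge1.01$, then $\rho_0\asymp1$ and $w_0\asymp\delta_0$. Duhamel's formula for \eqref{frozen} gives
\[
\psi=\textstyle\sum_\pm\psi_\pm(x_0)e^{ik_\pm(x-x_0)}+O_*(w^2).
\]
In both cases, $|\mathsf CN_2(\mathbf u_1)+\mathcal Q(\psi)|\lesssim\delta w^2$ at $x_0$.

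For the cubic term, admissibility and \eqref{rho} give $|\psi'-i\psi|\lesssim\rho w$. Hence $\psi=\psi^0+O_*(\rho w)$, where $\psi^0:=\psi_0e^{i(x-x_0)}$. With $\mathbf e_k:=(k,ik,ik^2,-k^2)$, it follows that
\[
\mathbf u_1=2\Re(\mathbf e_1\psi)+O(\rho w),\qquad f=-(2\Re\psi)^2+O(\delta w).
\]
The second formula uses \eqref{f} and the fact that $N_2=v_1^2$ when $b=1$, $v_3=v_2$, and $v_4=-v_1$. The weights are comparable to their values at $x_0$ for $|x-x_0|\le c/\rho_0$. Therefore
\[
[f+(2\Re\psi^0)^2]_1\lesssim\delta w+\min(1,\rho_0\br{x-x_0})(w^2+w_0^2).
\]
Now use \eqref{freeze}, the bound $|b_0-1|\lesssim\rho_0^2$, and \eqref{weight} with $\tau=\rho_0$. Since $\mathfrak m(1,0)=\mathfrak m(1,\pm2)=1$, we get
\[
|\mathbf u_2+2\Re(\mathbf e_2\psi^2)|\lesssim\delta w
\]
at the arbitrary point $x_0$.

When $b=1$, $v_3=v_2$, and $v_4=-v_1$, we have $N_3=-v_1^3-\frac12v_1v_2^2$. This contributes $-\frac72|\psi|^2\psi$ to $N^{(3)}$. The interaction of the frequencies $2$ and $-1$ contributes $-2|\psi|^2\psi$. Thus, for a numerical constant $c$,
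\[
\big|N^{(3)}-2\Re\big(-\tfrac{11}2|\psi|^2\psi+c\psi^3\big)\big|\lesssim\delta w^2 .
\]
In applying $\mathsf C$ at $x_0$, we may replace $\psi$ by $\psi^0$ and $b_0$ by $1$, with error at most $C\rho_0w_0^3\lesssim\delta_0w_0^2$. Only the frequency $1$ survives. Hence $|T|\le C\delta w^2$, and we take $M:=C$.

\smallskip
\emph{Step 5: continuity.} Let admissible solutions $\psi_n$ converge to $\psi$ in $C^1_{\rm loc}$. Then $\chi_1(D)\psi_n$ and $\chi_1(D)\mathcal H\psi_n$ converge locally with all derivatives. Along a subsequence, $\nu_n$ converges and $f_n$ converges weakly in $H^1$, so $\mathbf u_n$ converges locally uniformly. The limit solves $\mathcal P=0$ and \eqref{f}, and uniqueness identifies it. Thus $T_n\to T$ pointwise, and hence in $\mathcal K$. \qed

\section{The turning point and the matching condition}\label{s4}

In Sections \ref{s4} and \ref{s5} we prove the following statement.

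\begin{proposition}\label{fixed}
For all sufficiently small $\eps$ and all $0<W\le\sqrt2$, there are $A\in[\eps,\rho_*^{3/2}]$, $e\in\mathcal K$, and an admissible solution of \eqref{ode} for which $T=e$.
\end{proposition}

It is enough to prove this along a subsequence of any given sequence $(\eps,W)$ with $\eps\to0$. All limits below refer to such a sequence and are uniform in $e$. In terms of $\varphi$, equation \eqref{ode} reads
\begin{equation}\label{schr}
-\varphi''+V\varphi=F,\qquad F:=\tfrac{11}2|\varphi|^2\varphi+(\mathcal Q+e)\exp\big(-i\textstyle\int_0^x\tilde b\big).
\end{equation}

\subsection{Uniform linear theory}

Let $x_2$ be the least $x\ge0$ at which $X^2-m\ge C_1\rho_*^2$, where $C_1$ is a large absolute constant.

\begin{lemma}\label{lin}
\begin{enumerate}
\item[(i)] If $|F|\le w^3$, then $-\varphi''+V\varphi=F$ has a unique decaying solution on $[x_2,\infty)$ with $\varphi(x_2)=0$. It satisfies $|\varphi|+|\varphi'|/\rho\lesssim A^2\rho_*^{-3}w$. If $x_2=0$, the same holds on $\R$ without a boundary condition.
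\item[(ii)] The equation $\phi''=V\phi$ has a nonzero real solution with $|\phi|+|\phi'|/\rho\lesssim|\phi(x_2)|\,w/w(x_2)$ on $[x_2,\infty)$.
\item[(iii)] If $x_2>0$, then for every solution of $\phi''=V\phi$ the values of $\rho|\phi|^2+|\phi'|^2/\rho$ on $[0,x_2+1/\rho_*]$ are uniformly comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[x_2,\infty)$ we have $w=Aq^{-1/4}\br X^{-1/2}$, where $q:=X^2-m+\rho_*^2\ge C_1\rho_*^2$. Hence
\[
|w''|\lesssim\eps^2(q^{-1}+X^2q^{-2})w .
\]
Since $\eps^2\le\rho_*^4$ and $\eps^2|m|\le\rho_*^6$, the bounds \eqref{V} give $|w''|\le\frac12Vw$ for large $C_1$ and small $\eps$. Also $w^3\lesssim A^2\rho_*^{-3}Vw$. The maximum principle with barrier $w$, applied on an exhaustion by bounded intervals, gives the solutions in (i) and (ii). The derivative bounds follow from the equation by interpolation on intervals of length $c/\rho$.

If $x_2>0$, then $m\ge-C\eps$. The part of the interval in (iii) on which $X^2-m\ge-C_1\rho_*^2$ has length at most $C/\rho_*$. There $\rho\asymp\rho_*$, and Gronwall's inequality applies. On the remaining part, put $d:=\sqrt m/\eps-x\gtrsim1/\rho_*$. Then
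\[
-V\asymp\rho^2\asymp\rho_*^3d,\qquad |V'|\lesssim\rho_*^3,\qquad |V''|\lesssim\rho_*^3/d .
\]
With $\mathsf a:=|V|^{-1/4}$, the Liouville--Green energy $|\phi/\mathsf a|^2+|\mathsf a\phi'-\mathsf a'\phi|^2$ is comparable to the quantity in (iii). Its logarithmic derivative is bounded by $|\mathsf a\mathsf a''|\lesssim\rho_*^{-3/2}d^{-5/2}$, whose integral is uniformly bounded.
\end{proof}

Suppose first that $x_2=0$. Then $\mathcal Q=0$. Take $A=\eps$, so that $A^2\rho_*^{-3}\le\eps^{1/2}$. By Lemma \ref{lin}(i) and the contraction principle, each $e\in\mathcal K$ gives a unique admissible solution. It depends continuously on $e$, by compactness and uniqueness. Schauder's theorem then gives $T=e$.

From now on $x_2>0$. Direct integration gives
\begin{equation}\label{Lambda}
\Lambda:=\int_0^\infty\rho^{-2}\br X^{-4}dx\asymp\rho_*^{-3}\log\Big(2+\frac{|m|}\eps\Big),\qquad \eps\Lambda\to\infty,\qquad \Lambda\lesssim\eps^{-3/2}.
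\end{equation}
The divergence of $\eps\Lambda$ will make the cubic term dominate every $e\in\mathcal K$.

\subsection{The decaying solutions}

Set $x_1:=0$ if $b(0)\le1.05$. Otherwise define $x_1>0$ by $b(\eps x_1)=1.04$. In both cases $\mathcal Q=0$ on $[x_1,\infty)$. Let $k_0:=\rho(0)$ in the first case and $k_0:=|V(0)|^{1/2}$ in the second. Let $\gamma$ solve
\[
\gamma''=V\gamma,\qquad \gamma(0)=k_0^{-1/2},\qquad \gamma'(0)=ik_0^{1/2}.
\]
On $[0,x_1]$ we use complex coordinates $y,z$ defined by
\[
\varphi=z\gamma+y\bar\gamma,\qquad \varphi'=z\gamma'+y\bar\gamma' .
\]
A solution on $x\ge0$ extends symmetrically to $\R$ exactly when $y(0)$ and $z(0)$ are real. Normalize the solution of Lemma \ref{lin}(ii) as
\[
\phi=e^{i\theta/2}\gamma+e^{-i\theta/2}\bar\gamma .
\]
The linear problem is resonant when $\theta\in\pi\mathbb Z$. We make no assumption on $\theta$.

\begin{lemma}\label{outer}
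There is an absolute constant $c_0>0$ with the following property. Suppose that
\begin{equation}\label{A}
A\ge\eps,\qquad \Lambda A^2\to0 .
\end{equation}
For $|y_1|\le c_0A$ and $e\in\mathcal K$, equation \eqref{schr} has a unique solution on $[x_1,\infty)$ with $|\varphi|+|\varphi'|/\rho\le w$ and $y(x_1)=y_1$. Its other coordinate at $x_1$ is
\[
z^{\rm out}=e^{i\theta}y_1(1-i\Lambda_0|y_1|^2)+o(\Lambda A^3),\qquad \Lambda_0:=\frac{11}4\int_{x_1}^\infty\phi^4\,dx\asymp\Lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{Lambda} and \eqref{A}, $A\le\rho_*^{3/2}$. Lemma \ref{lin} gives $|\phi|+|\phi'|/\rho\lesssim w/A$. For $|F|\le w^3$, continue the solution of Lemma \ref{lin}(i) back to $x_1$, and subtract a multiple of $\phi$ to make $y(x_1)=0$. Call the result $\mathcal GF$. Duhamel's formula and Lemma \ref{lin}(iii) give
\[
|\mathcal GF|+|(\mathcal GF)'|/\rho\lesssim\Lambda A^2w .
\]
Hence $\varphi=y_1e^{i\theta/2}\phi+\mathcal GF(\varphi)$ is solved by contraction. Integrating $(\varphi'\phi-\varphi\phi')'=-F\phi$ yields
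\[
2i\big(z^{\rm out}e^{-i\theta/2}-y_1e^{i\theta/2}\big)=\int_{x_1}^\infty F\phi\,dx .
\]
The cubic term contributes $2\Lambda_0|y_1|^2y_1e^{i\theta/2}+O(\Lambda^2A^5)$. By H\"older's inequality, the contribution of $e$ is at most
\[
CA^3\int\rho^{-3/2}\br X^{-4}dx\lesssim\Lambda A^3(\eps\Lambda)^{-1/4}=o(\Lambda A^3).
\]

Finally, $\rho\phi^2+\phi'^2/\rho\asymp1$ and $|\phi''|\lesssim\rho^2|\phi|$ on $[x_1,x_2+1/\rho_*]$. So $\int\phi^4\gtrsim\rho^{-3}$ on each subinterval of length $c/\rho$. Summing gives $\Lambda_0\gtrsim\int_{x_1}^{x_2+1/\rho_*}\rho^{-2}dx\asymp\Lambda$. The upper bound on $\Lambda_0$ is immediate.
\end{proof}

\subsection{A degree criterion}

For real $\alpha,\beta$, solve \eqref{schr} on $[0,x_1]$ with $(y,z)(0)=(\alpha,\beta)$. Let $(y_1,z_1)$ be the value at $x_1$, and define the mismatch
\begin{equation}\label{S}
S(\alpha,\beta,e):=z_1-z^{\rm out}=z_1-e^{i\theta}y_1(1-i\Lambda_0|y_1|^2)+o(\Lambda A^3).
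\end{equation}
We decrease $c_0$ so that $|y|+|z|\le c_0A$ implies $|\varphi|+|\varphi'|/\rho\le w$ on $[0,x_1]$.

\begin{lemma}\label{degree}
Assume \eqref{A}. Let $\mathcal D\subset\R^2$ be bounded and open, and suppose that $|y|+|z|\le c_0A$ on $[0,x_1]$ for all data in $\overline{\mathcal D}\times\mathcal K$. If $S\ne0$ on $\partial\mathcal D\times\mathcal K$ and $\deg(S(\cdot,0),\mathcal D,0)\ne0$, then $T=e$ for some admissible solution.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and uniqueness, the solutions on both sides of $x_1$ depend continuously on $(\alpha,\beta,e)$. Each zero of $S$ gives an admissible solution, so $T$ is defined and continuous on the compact set $\{S=0\}$. By Dugundji's theorem \cite{Du}, it has a continuous extension to $\R^2\times H^{-1}$ with values in the convex set $\mathcal K$. Extend $S$ by a retraction onto $\mathcal K$.

The maps $(S,e-\tau T)$, $0\le\tau\le1$, are compact perturbations of the identity on the product of $\mathcal D$ with a large ball in $H^{-1}$. Their zeros have $e\in\mathcal K$, and therefore avoid the boundary. At $\tau=0$ the Leray--Schauder degree is $\deg(S(\cdot,0),\mathcal D,0)$. Hence there is a zero at $\tau=1$.
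\end{proof}

Below, $t$ denotes the size of the data and $A$ is a sufficiently large fixed multiple of $t$.

\begin{lemma}\label{box}
Suppose that $S=\beta-e^{i\theta}\alpha+O(\tau t)$ for $|\alpha|,|\beta|\le3t$, where $\tau\to0$. Suppose also that one of the following holds in the strip $|\beta-\alpha\cos\theta|\le\tau^{3/4}t$, for all $e\in\mathcal K$.
\begin{enumerate}
\item[(a)] There are $\alpha_\pm\in[-2t,2t]$, independent of $e$, with $\pm\Im S>0$ on $\alpha=\alpha_\pm$.
\item[(b)] $\Im S=-\alpha\sin\theta+\Lambda_1\alpha^3\cos\theta+o(\Lambda_1t^3)$ for a number $\Lambda_1$ with $0<\Lambda_1t^2\le1$.
\end{enumerate}
Then the conditions on $S$ in Lemma \ref{degree} hold on a parallelogram.
\end{lemma}

\begin{proof}
The function $\Re S$ has opposite signs on the two edges of the strip. Under (a), the degree on the part between $\alpha_-$ and $\alpha_+$ is therefore $\pm1$. Under (b), the main term $\mathcal F(\alpha)$ is odd, and
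\[
\mathcal F(2t)-2\mathcal F(t)=6\Lambda_1t^3\cos\theta,\qquad \mathcal F(2t)-8\mathcal F(t)=6t\sin\theta .
\]
Thus $|\mathcal F|\gtrsim\Lambda_1t^3$ at $t$ or at $2t$, and (a) follows.
\end{proof}

If $x_1=0$, then $(y_1,z_1)=(\alpha,\beta)$. Take $t=\eps$, so that \eqref{A} holds by \eqref{Lambda}. Formula \eqref{S} gives Lemma \ref{box}(b) with $\Lambda_1=\Lambda_0$ and $\tau=\Lambda t^2$. This proves Proposition \ref{fixed} when $b(0)\le1.05$.

\section{Passage through the Wilton resonance}\label{s5}

\subsection{The amplitude equations}

Now $b(0)>1.05$. Then $x_1\asymp1/\eps$, $\Lambda\asymp\eps^{-1}\log(1/\eps)$, and $\mathsf k:=|V|^{1/2}\asymp1$ on $[0,x_1]$. The Liouville--Green approximation has residual $O(\eps^2)$ there, so
\[
\gamma=\mathsf k^{-1/2}e^{i\int_0^x\mathsf k}+O(\eps),\qquad \gamma'=i\mathsf k\gamma+O(\eps).
\]
Put
\[
\vartheta:=\int_0^x(\tilde b-\mathsf k),\qquad \Delta:=\tilde b-3\mathsf k,\qquad \Phi:=\int_0^x\Delta .
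\]
Then $\vartheta'\asymp1$. The function $\Delta$ is even, with $\Delta_X\asymp X$ on $[0,x_1]$ and $\Delta(x_1)>0.1$. Variation of constants gives $y'=-\frac i2F\gamma$ and $z'=\frac i2F\bar\gamma$. As long as $|y|+|z|\le c_0A$, we therefore have
\begin{align*}
y'&=\tfrac i2\mathsf k^{-3/2}\big(2\zeta_-\bar yz\,e^{-i\Phi}+\zeta_+y^2e^{i\vartheta}\big)+O(A^3),\\
z'&=-\tfrac i2\mathsf k^{-3/2}\big(\zeta_+y^2e^{i\Phi}+2\zeta_-\bar yz\,e^{-i\vartheta}\big)+O(A^3).
\end{align*}
The only zero of $b-3\sqrt{b^2-1}$ is $b_\star$, and it is simple. Hence
\[
\tfrac12\mathsf k^{-3/2}\zeta_\pm=c_\star+c_\pm(X)\Delta+O(\eps),
\]
with uniformly smooth $c_\pm$ and a single constant $c_\star>0$.

Integration by parts removes the terms containing $e^{\pm i\vartheta}$ or $\Delta e^{\pm i\Phi}$. This amounts to adding a quadratic expression $q(x,y,z)=O(A^2)$ to $(y,z)$, and it produces errors $O(A^3)$. We subtract from $q$ the expression
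\[
(1-x/x_1)\,q(0,y,z)+(x/x_1)\,q(x_1,y,z),
\]
whose total derivative is $O(A^3)$. The change of variables is then the identity at both ends. Finally, multiply $y,z,\alpha,\beta,S$ by $c_\star$, and divide $\Lambda_0$ by $c_\star^2$. Formula \eqref{S} is preserved, and
\begin{equation}\label{amp}
y'=2i\bar yz\,e^{-i\Phi}+O(t^3),\qquad z'=-iy^2e^{i\Phi}+O(t^3).
\end{equation}

Where $|\Delta|\ge t$, introduce
\[
\hat y:=y+2\bar yz\,e^{-i\Phi}/\Delta,\qquad \hat z:=z+y^2e^{i\Phi}/\Delta .
\]
Differentiation gives
\begin{equation}\label{nf}
\hat y'=-\frac i\Delta\big(2|\hat y|^2+4|\hat z|^2\big)\hat y+O(\mathsf r),\qquad
\hat z'=\frac{4i}\Delta|\hat y|^2\hat z+O(\mathsf r),
\end{equation}
where $\mathsf r$ is the size of the error in \eqref{amp} plus $(t^2|\Delta'|+t^4)/\Delta^2$. In each case below, the resulting estimates also close the bound $|y|+|z|\le c_0A$ by continuity.

We shall twice rescale. For $\varsigma>0$, use $s=\varsigma x+\text{const}$ as the variable and divide $y,z,\alpha,\beta,t,S,\Delta$ by $\varsigma$. Then \eqref{S}, \eqref{amp}, and \eqref{nf} keep their form, with $\Lambda,\Lambda_0$ replaced by
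\[
\Lambda^\sharp:=\varsigma^2\Lambda,\qquad \Lambda_0^\sharp:=\varsigma^2\Lambda_0 .
\]
The error in \eqref{S} becomes $o(\Lambda^\sharp t^3)$, and the error in \eqref{amp} has $L^1(ds)$ norm $O(t^3\varsigma^2/\eps)$. Condition \eqref{A} holds if $\varsigma t\ge\eps$ and $\Lambda^\sharp t^2\to0$.

After passing to a subsequence, $\eps^{-2/3}\Delta(0)$ tends to $+\infty$, to $-\infty$, or to a finite limit.

\subsection{Below the resonance}

Suppose that $\Delta_0:=\Delta(0)\gg\eps^{2/3}$. Since $\Delta\asymp\Delta_0+X^2$,
\[
L:=\int_0^{x_1}\frac{dx}\Delta\asymp\eps^{-1}\Delta_0^{-1/2}.
\]
Put $\Lambda_2:=\Lambda+L$. Then $\mathsf n:=\Delta_0^2\Lambda_2\to\infty$ and $\Lambda_2=o(\eps^{-4/3})$. Choose $t:=\Delta_0^{-1/2}\Lambda_2^{-3/4}\ge\eps$, so that
\[
\Lambda_2t^2=\mathsf n^{-1/2},\qquad t/\Delta_0=\mathsf n^{-3/4}.
\]
Both $t^2/\Delta_0$ and $\int\mathsf r\lesssim t^3/\eps+t^2/\Delta_0+t^4L/\Delta_0$ are $o(\Lambda_2t^3)$. Integrating \eqref{nf}, we find
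\[
S=\beta(1+4iL\alpha^2)-e^{i\theta}\alpha\big(1-iL(2\alpha^2+4\beta^2)-i\Lambda_0\alpha^2\big)+o(\Lambda_2t^3).
\]
Lemma \ref{box}(b) applies with $\tau=\Lambda_2t^2$ and $\Lambda_1=\Lambda_0+(6+4\cos^2\theta)L\asymp\Lambda_2$. The focusing sign in \eqref{ode} prevents cancellation in this sum.

\subsection{A transversal crossing}

Suppose that $-\Delta(0)\gg\eps^{2/3}$. Then $\Delta$ has one zero $x_\star\in(0,x_1)$. Rescale with $\varsigma^2:=\Delta'(x_\star)$ and $s:=\varsigma(x-x_\star)$, so that $\eps^{4/3}\lesssim\varsigma^2\lesssim\eps$. The interval becomes $[-R,s_1]$, where $R\asymp\varsigma^3/\eps^2\to\infty$ and $s_1\gtrsim R$. In the new variables,
\[
\Delta=s+O(s^2/R),\qquad |\Delta|\asymp|s|(1+|s|/R).
\]
With $\ell:=\log R$, it follows that
\[
\int_{-R}^{-1}\frac{ds}\Delta=-\ell+O(1),\qquad \int_1^{s_1}\frac{ds}\Delta=\ell+O(1).
\]

\begin{lemma}\label{cross}
If $t\to0$ and $\ell t^3\le1$, then, for $|\alpha|,|\beta|\le3t$,
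\[
y_1=\alpha e^{-8i\ell j}+O(t^2),\qquad z_1=\beta e^{8i\ell j}+O(t^2),
\]
where, with $\Phi_0:=\Phi|_{s=0}+\pi/4$,
\[
j:=|z_1|^2-\beta^2=\sqrt{8\pi}\,\alpha^2\beta\sin\big(\Phi_0+8\ell(\alpha^2+\beta^2)\big)+o(t^3).
\]
\end{lemma}

\begin{proof}
By \eqref{nf}, the values of $|y|$ and $|z|$ at a point with $|s|\ge1$ differ by $O(t^3+t^2/|s|)$ from their values at the endpoint on the same side. On $[-1,1]$, $y$ and $z$ change by $O(t^2)$. Replacing the moduli in \eqref{nf} by their endpoint values thus costs $O(\ell t^5+t^4)=O(t^2)$ in $L^1$. Integrating from each end to $s=0$ gives
\begin{equation}\label{mid}
\begin{aligned}
y|_{s=0}&=\alpha e^{i\ell(2\alpha^2+4\beta^2)}+O(t^2)=y_1e^{i\ell(2|y_1|^2+4|z_1|^2)}+O(t^2),\\
z|_{s=0}&=\beta e^{-4i\ell\alpha^2}+O(t^2)=z_1e^{-4i\ell|y_1|^2}+O(t^2).
\end{aligned}
\end{equation}
By \eqref{amp}, $2|z|^2-|y|^2$ is constant up to $O(t^4)$. Hence $|y_1|^2-\alpha^2=2j+O(t^4)$, and the formulas for $y_1,z_1$ follow.

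Fix a large $s_0$. Outside $[-s_0,s_0]$, $|z|^2$ changes by $O(t^4+t^3/s_0)$. Inside, $y$ and $z$ are constant up to $O(s_0t^2)$, and $\Phi=\Phi|_{s=0}+s^2/2+o(1)$. There we integrate
\[
(|z|^2)'=2\Im(y^2\bar ze^{i\Phi}),
\]
which holds up to $O(t^4)$ in $L^1$. We use \eqref{mid} and then let $s_0\to\infty$. Since $\int_\R e^{is^2/2}ds=\sqrt{2\pi}e^{i\pi/4}$, this gives the formula for $j$.
\end{proof}

Both $\ell$ and $\Lambda^\sharp$ are $O(\log(1/\eps))$, so the two choices of $t$ below satisfy $\varsigma t\ge\eps$.

\emph{Case $\Lambda^\sharp\ge\ell^{4/7}$.} Take $t:=(\Lambda^\sharp)^{-7/8}\le\ell^{-1/2}$. Then $\Lambda^\sharp t^2\to0$, and Lemma \ref{cross} gives
\[
(y_1,z_1)-(\alpha,\beta)=O(t^2)=o(\Lambda^\sharp t^3).
\]
Lemma \ref{box}(b) applies with $\Lambda_1=\Lambda_0^\sharp$ and $\tau=\Lambda^\sharp t^2$.

\emph{Case $\Lambda^\sharp<\ell^{4/7}$.} Take $t:=\ell^{-3/7}$ and $\tau:=\ell t^3=\ell^{-2/7}$. Then $\Lambda^\sharp t^2\le\tau$ and $t^2=o(\ell t^4)$, so
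\[
S=\beta(1+8i\ell j)-e^{i\theta}\alpha\big(1-8i\ell j-i\Lambda_0^\sharp\alpha^2\big)+o(\ell t^4).
\]
In the strip of Lemma \ref{box} we have $\ell(\beta^2-\alpha^2\cos^2\theta)=O(\ell^{-1/14})$. Therefore
\begin{align*}
\Im S={}&-\alpha\sin\theta+\Lambda_0^\sharp\alpha^3\cos\theta\\
&+16\sqrt{8\pi}\,\ell\alpha^4\cos^2\theta\,\sin\big(\Phi_0+8\ell(1+\cos^2\theta)\alpha^2\big)+o(\ell t^4).
\end{align*}
If $|\sin\theta|\ge\frac12$, the first term dominates at $\alpha=\pm t$. Otherwise $\cos^2\theta\ge\frac34$. Since $\ell t^2\to\infty$, the last sine equals $\pm1$ at some points $\alpha_\pm\in[t,2t]$. The term containing it is even in $\alpha$, while the first line is odd. Changing the sign of $\alpha_+$ or $\alpha_-$ if necessary, we make the first line nonnegative at $\alpha_+$ and nonpositive at $\alpha_-$. In either case Lemma \ref{box}(a) applies.

\subsection{A tangential crossing}

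Suppose that $\eps^{-2/3}\Delta(0)$ has a finite limit. Rescale with $\varsigma^3:=\Delta''(0)/2\asymp\eps^2$ and $s:=\varsigma x$. Along a subsequence, $\theta$ converges modulo $2\pi$, and $\Delta\to s^2-\mu$ locally uniformly for some $\mu\in\R$. Both $\Lambda^\sharp$ and $\varsigma^2/\eps$ tend to zero. This leads to the system
\begin{equation}\label{limit}
y'=2i\bar yz\,e^{-i\Phi},\qquad z'=-iy^2e^{i\Phi},\qquad \Phi=\tfrac13s^3-\mu s,\qquad (y,z)(0)=(\alpha,\beta)\in\R^2 .
\end{equation}
Here we allow data of order one.

\begin{lemma}\label{tangent}
For all $\mu,\theta\in\R$ there is a bounded open set $\mathcal D\subset\R^2$ with the following properties. The solutions of \eqref{limit} with data in $\overline{\mathcal D}$ are uniformly bounded on $[0,\infty)$ and have limits $y_\infty,z_\infty$. The map $S_\infty:=z_\infty-e^{i\theta}y_\infty$ does not vanish on $\partial\mathcal D$ and has nonzero degree on $\mathcal D$.
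\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of data with bounded solutions on $[0,\infty)$. By \eqref{nf}, a solution of size $t$ at a point $s_0\gg t+1+|\mu|$ moves afterwards by at most $C(t)/s_0$. Hence $\mathcal O$ is open, the limits exist, and the solution depends continuously on data in $\mathcal O$ in the uniform norm.

Put $N:=|y|^2$, $n:=|z|^2$, and $K_1+iK_2:=y^2\bar ze^{i\Phi}$. With $\Delta=s^2-\mu$,
\begin{equation}\label{K}
N'=4K_2,\qquad n'=2K_2,\qquad K_1'=-\Delta K_2,\qquad K_2'=4Nn+N^2+\Delta K_1 .
\end{equation}
Thus $I:=2n-N$ is conserved. We work in the sector $\beta>0$, $0\le\alpha\le\sqrt2\beta$, where $I\ge0$.

\smallskip
\emph{Step 1: a priori bounds.} Since $|\Delta K_1|\le N(4n+\Delta^2/16)$, we have
\[
N''\ge4N^2-\tfrac14\Delta^2N,\qquad N'(0)=0 .
\]
Extend $N$ evenly and compare it on $(-r,r)$ with $C(r^2-s^2)^{-2}$, as in the Keller--Osserman estimate. For $C=C(r,\mu)$ large, the difference has no positive maximum. So, for global solutions, $N$ is bounded on bounded intervals independently of the data.

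Where $\Delta>0$, \eqref{K} gives $(N+4K_1/\Delta)'=-4K_1\Delta'/\Delta^2$. For data in $\mathcal O$ this implies
\[
|N(s)-N_\infty|\le\frac8{\Delta(s)}\sup_{[s,\infty)}N\sqrt n .
\]
A continuity argument from infinity shows that
\begin{equation}\label{far}
\tfrac12N_\infty\le N\le2N_\infty\qquad\text{where }\Delta\ge C(1+I+N_\infty)^{1/2}.
\end{equation}
On any compact part of the sector, the solutions with data in $\mathcal O$ and $N_\infty\le I+1$ are therefore uniformly bounded. Their data form a closed set. Consequently
\[
P:=\min(N_\infty-I,1)\ \text{ on }\mathcal O,\qquad P:=1\ \text{ off }\mathcal O,
\]
is continuous on the sector. It is negative on $\alpha=0$, where $y\equiv0$. For $\alpha>0$, $y$ never vanishes, and \eqref{far} gives $N_\infty>0$ on $\mathcal O$. Thus $P>0$ on the edge $I=0$.

\smallskip
\emph{Step 2: rotation.} For data in $\mathcal O$ with $\alpha>0$, neither $y$ nor $z$ vanishes on $[0,\infty]$. The total change of $\arg(y/z)$ is then a continuous function of the data, equal to
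\[
\Theta=\int_0^\infty K_1\varpi\,ds,\qquad \varpi:=\frac2N+\frac1n .
\]
Consider the set $\{P=0\}$, on which $|y_\infty|=|z_\infty|$. As $\beta\to0$, solutions move by $O(\beta^2)$. Hence $\alpha/\beta\to1$ and $\Theta\to0$ on this set. We claim that $\Theta\to-\infty$ on it as $\beta\to\infty$.

Use \eqref{K}, then $K_2^2\le N^2n$, and then $N\le2n$:
\begin{align*}
\Delta K_1\varpi&=(K_2\varpi)'+\Big(\frac8{N^2}+\frac2{n^2}\Big)K_2^2-\varpi(4Nn+N^2)\\
&\le(K_2\varpi)'+\frac{N^2}n-6N\le(K_2\varpi)'-4N .
\end{align*}
Also $|K_i\varpi|\le4\sqrt n\le4\sqrt I+4\sqrt N$. Fix $s_0\ge0$ with $\Delta(s_0)\ge1$. We use Step 1 on $[0,s_0]$ and integrate by parts on $[s_0,\infty)$. Since
\[
4\sqrt N\,\Delta'/\Delta^2\le2N/\Delta+2\Delta'^2/\Delta^3,
\]
we obtain
\[
\Theta\le C(1+\sqrt I)-2\int_{s_0}^\infty\frac N\Delta\,ds .
\]
Step 1 bounds $\alpha^2=N(0)$, so $I\to\infty$ as $\beta\to\infty$. On $\{P=0\}$, \eqref{far} gives $N\ge I/2$ for $s\ge CI^{1/4}$. Hence $\Theta\le C\sqrt I-cI^{3/4}$, which proves the claim.

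\smallskip
\emph{Step 3: the degree.} We may assume that $2\le\theta\le2+2\pi$. Truncate the sector to a quadrilateral $\beta_1\le\beta\le\beta_2$. By Step 2 we can arrange that, on $\{P=0\}$, $\Theta+\theta$ is positive at $\beta=\beta_1$ and negative at $\beta=\beta_2$. By Tietze's theorem, $\Theta+\theta$ extends from a small closed neighborhood of $\{P=0\}$ to the quadrilateral, with these signs on the two entire sides. The map $(P,\Theta+\theta)$ then has degree $\pm1$.

Its zero set is a compact subset of $\mathcal O$ in the interior of the quadrilateral. Let $\mathcal D$ be a small neighborhood of this set. There $n_\infty-N_\infty=-P/2$, and
\[
\frac{S_\infty}{e^{i\theta}y_\infty}=\sqrt{\frac{n_\infty}{N_\infty}}\,e^{-i(\Theta+\theta)}-1=-\frac P{4N_\infty}-i(\Theta+\theta)+O\big(P^2+(\Theta+\theta)^2\big).
\]
The right side has degree $\pm1$ on $\mathcal D$, by excision and homotopy. Multiplication by a complex function without zeros on $\overline{\mathcal D}$ preserves the degree.
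\end{proof}

Return to the rescaled system \eqref{amp}. Take $\mathcal D$ from Lemma \ref{tangent}, and let $t$ be a fixed number larger than the bound in that lemma. Then \eqref{A} holds. On each bounded interval, the solutions converge to those of \eqref{limit}. Beyond a large $s_0$ we have $\Delta\asymp s^2$, and by \eqref{nf} they move by $O(1/s_0)+o(1)$. Hence $S\to S_\infty$ uniformly on $\overline{\mathcal D}\times\mathcal K$, and Lemma \ref{degree} applies. This completes the proof of Proposition \ref{fixed}. \qed

\section{Physical reconstruction and uniform asymptotics}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $W\ge\frac13$. Propositions \ref{red} and \ref{fixed} give a solution $Y=\bar Y+u$, $\lambda=\bar\lambda+\nu$ of $\mathcal B=\mathcal P=0$. By \eqref{bounds},
\begin{equation}\label{final}
[u]_3\lesssim W^2\eps^{1/3}\br X^{-1},\qquad \eps^{-1}|\nu|+|E_au|\lesssim W^2\eps^{2/3},
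\end{equation}
with absolute constants.

If $W<\frac13$, then $b\le\frac12$ and $\mathsf C=0$. We take $A=\eps$ and $\psi=e=0$, so that $T=0$. By \eqref{res}, the sources in $\mathcal P=0$ and in \eqref{f} carry a factor $W^2$. The contraction estimate then gives $\|f\|\lesssim W^2$ and $|\nu|\lesssim W^2\eps^2$, so \eqref{final} holds again.

Thus $Y\in H^3$ and $\|Z'-1\|_\infty\lesssim W^2\eps^{1/3}$. This gives the graph condition and the bound on $\eta'$. Bernoulli's equation expresses $(\arg Z')'$ in terms of $Y$ and $|Z'|$, and $\log|Z'|=-H\arg Z'$. Hence $Y\in H^s$ implies $Y\in H^{s+1}$ for every integer $s\ge3$.

For the depths, we have
\[
a=\eps^{-1}+\tfrac32W^2+\nu/\eps,\qquad h=a-E_aY,\qquad E_a\bar Y=-W^2+O(W^2\eps).
\]
Together with \eqref{final}, this proves (i).

Finally, $\eta(x-HY(x))=Y(x)=Y_0(\eps x)+O(W^2\eps^{1/3})$, and
\[
\|HY\|_\infty\lesssim1+\|u\|_{H^1}\lesssim\eps^{-1/6}.
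\]
Replacing $\eps x$ by $\eps(x-HY)$ in $Y_0$ therefore costs $O(W^2\eps^{5/6})$. This proves (ii). Restoring the units completes the proof.
\end{proof}

\end{document}
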